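\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\bbC{{\mathbb C}}
\newcommand\bbP{{\mathbb P}}
\DeclareMathOperator{\mult}{mult}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Sharp bounds for Seshadri constants at general points]{Sharp lower bounds for Seshadri constants at general points, with applications to Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a gap theorem for the Seshadri constants of base point free line bundles at general points, and we classify the extremal varieties. In particular, if an $n$-dimensional variety $X\subset\bbP^N$ is not covered by lines, then its Seshadri constant at a general point is at least $n/(n-1)$, unless $X$ is a hypersurface of degree $n+1$, in which case it equals $(n+1)/n$. If $X$ is a Fano manifold and $\vert-K_X\vert$ is base point free, then the Seshadri constant of $-K_X$ at a general point is at least $2n/(2n-1)$, with equality exactly for double covers of $\bbP^n$ branched in degree $2n$. This answers a question of Jie Liu in every dimension and with the optimal constant.
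\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

All varieties are irreducible, defined over $\bbC$, and of dimension $n\geq 2$ unless they appear as subvarieties. We study the following invariant of Demailly \cite{Dem92}.

\begin{defn}
Let $L$ be a nef line bundle on a projective variety $X$. Its \emph{Seshadri constant} at a smooth point $x$ is
\[\varepsilon(X,L;x)=\inf_{C}\frac{L\cdot C}{\mult_xC},\]
where $C$ runs over the irreducible curves containing $x$. The value at a very general point, which is the largest one, is written $\varepsilon(X,L;1)$. A \emph{line} is a rational curve of $L$-degree one, and $(X,L)$ is \emph{covered by lines} if a general point lies on a line.
\end{defn}

If $L$ is big and base point free, then $\varepsilon(X,L;1)\geq 1$, and equality holds when $(X,L)$ is covered by lines. One would like to know the next possible value and the varieties which attain it. For very ample bundles, Bauer \cite{Bau99} and Chan \cite{Cha10} obtained bounds in dimensions two and three, which Ito and Miura extended as follows.

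\begin{thm}\cite[Theorem 1.5]{IM14}\label{ItoMiura}
Suppose that $X\subset\bbP^N$ is cut out scheme-theoretically at $x$ by hypersurfaces of degree $e$, and that no line of $X$ contains $x$. Then $\varepsilon(X,\cO_X(1);x)\geq e/(e-1)$.
\end{thm}

This is sharp at special points, and it tends to $1$ as $e$ grows. At very general points of surfaces there is a uniform bound, with the cubic surface as the extremal case (see \cite{SS10}).

The problem is of particular interest for the anticanonical divisor of a Fano manifold. The largest value of $\varepsilon(X,-K_X;1)$ is $n+1$, and it characterizes $\bbP^n$ \cite{BS09,LZ18}. At the other end, Liu asked for the classification of the Fano manifolds with $\varepsilon(X,-K_X;1)\leq 1$, and he raised the following question.

\begin{question}\cite[Question 1.11]{Liu18}\label{LiuQuestion}
Does the inequality $\varepsilon(X,-K_X;1)\leq 1$ force the anticanonical system of a Fano manifold $X$ to have a base point?
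\end{question}

A positive answer was known for del Pezzo surfaces \cite{Bro06}, for very general Fano threefolds of Picard number one \cite{Ito14}, and for Fano threefolds of higher Picard number \cite{Liu18}. These results rest on classification.

\subsection{Main results}

Our main theorem holds for arbitrary projective varieties, with no restriction on their degree or their singularities.

\begin{thm}\label{Main}
Let $L$ be a base point free line bundle on an $n$-dimensional projective variety $X$. Let $a\geq 1$ be an integer such that $\vert aL\vert$ is birational onto its image. Then exactly one of the following holds, where $x\in X$ is a general point.
\begin{enumerate}
\item $(X,L)$ is covered by lines, and $\varepsilon(X,L;x)=1$.

\item $\displaystyle\varepsilon(X,L;x)=\frac{n+a}{n+a-1}$, and there is a birational morphism $\varphi\colon X\to Y$ onto a normal hypersurface $Y\subset\bbP(1^{n+1},a)$ of degree $n+a$, not containing $(0:\dots:0:1)$, with $L\simeq\varphi^*\cO_Y(1)$. If $L$ is ample, then $\varphi$ is an isomorphism.

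\item $\displaystyle\varepsilon(X,L;x)\geq\frac{n+a-1}{n+a-2}$.
\end{enumerate}
If $(X,L)$ is not covered by lines, then {\rm(2)} holds if and only if $aL^n=n+a$.
\end{thm}

Taking $a=1$, we see that at a general point Theorem \ref{ItoMiura} has a counterpart which depends only on the dimension.

\begin{cor}\label{Embedded}
Let $X\subset\bbP^N$ be a nondegenerate $n$-dimensional variety which is not covered by lines. If $X$ is a hypersurface of degree $n+1$, then $\varepsilon(X,\cO_X(1);1)=(n+1)/n$. In all other cases $\varepsilon(X,\cO_X(1);1)\geq n/(n-1)$.
\end{cor}

For Fano manifolds, vanishing theorems control the integer $a$. This gives a sharp answer to Question \ref{LiuQuestion}, in which the double space plays the role that $\bbP^n$ plays for the upper bound.

\begin{thm}\label{Fano}
Let $X$ be a Fano manifold of dimension $n\geq 3$ such that $\vert-K_X\vert$ is base point free, and put $\varepsilon=\varepsilon(X,-K_X;1)$.
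\begin{enumerate}
\item If $X$ is a double cover of $\bbP^n$ branched along a hypersurface of degree $2n$, then $\varepsilon=2n/(2n-1)$. Otherwise $\varepsilon\geq(2n-2)/(2n-3)$.

\item Suppose that $\vert-K_X\vert$ is birational onto its image. If $X$ is a hypersurface of degree $n+1$ in $\bbP^{n+1}$, then $\varepsilon=(n+1)/n$. Otherwise $\varepsilon\geq n/(n-1)$.

\item Let $m=\lfloor n/2\rfloor$. If $\varepsilon<(n+m)/(n+m-1)$, then $\vert-mK_X\vert$ has degree two onto its image.
\end{enumerate}
\end{thm}

The same lower bound holds for all base point free polarizations on a larger class of manifolds, which includes those with trivial canonical bundle.

\begin{cor}\label{Nef}
Let $X$ be an $n$-dimensional projective manifold with $-K_X$ nef, and let $L$ be big and base point free. Then $(X,L)$ is covered by lines, or $\varepsilon(X,L;1)\geq 2n/(2n-1)$.
\end{cor}

Base points alone are not enough to make the Seshadri constant small. The anticanonical map must also fail to be generically finite.

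\begin{thm}\label{BasePoints}
Let $X$ be an $n$-dimensional Fano manifold whose anticanonical rational map is generically finite. Then $\varepsilon(X,-K_X;1)>1$. If moreover $\vert-nK_X\vert$ is base point free, then $\varepsilon(X,-K_X;1)\geq 2n/(2n-1)$.
\end{thm}

Since $-nK_X=K_X+(n+1)(-K_X)$, the additional hypothesis is a case of Fujita's freeness conjecture, a proof of which has been announced in \cite{OAI26}. We do not use that preprint.

In dimension three we can remove the genericity assumption from \cite[Corollary 1.8]{Liu18} and treat the two families left open in \cite[Remark 3.2]{Liu18}.

\begin{cor}\label{Threefolds}
For every smooth Fano threefold $X$, the inequality $\varepsilon(X,-K_X;1)\leq 1$ is equivalent to the existence of a base point of $\vert-K_X\vert$. If $\rho(X)=1$ and $(-K_X)^3=2$, respectively $4$, then $\varepsilon(X,-K_X;1)=6/5$, respectively $4/3$.
\end{cor}

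The proof of Theorem \ref{Main} uses divisors defined by truncated Taylor series. These are a variant of Pukhlikov's hypertangent divisors \cite{Puk98}, and similar divisors are used in \cite{IM14}. Their tangent cones describe osculating lines. Landsberg \cite{Lan99,Lan03} proved that, at a general point of an embedded variety, a family of osculating lines of excess dimension consists of lines of the variety. For $a=1$, the inequality $\varepsilon\geq(n+1)/n$ can be deduced from his theorem.

The classification and the second gap require smoothness as well as the expected dimension. We show that, in the absence of lines, the hypertangent divisors at a general point meet transversally on the whole blow-up (Proposition \ref{Bertini}). For a smoothness theorem in the same spirit, concerning multisecant lines, see \cite{GP13}. The Hodge index theorem, applied on a surface cut out by these divisors, then completes the proof.

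\subsection{Further developments}

The bounds in Theorem \ref{Main} cannot be improved.

\begin{example}
Let $a$ divide $n$. A general hypersurface of degree $n+a$ in $\bbP(1^{n+1},a)$ is a Fano manifold with $-K_X=\cO_X(1)$, and it falls under case (2). The choice $a=n/2$ shows that the threshold in Theorem \ref{Fano}(3) is optimal for even $n$. For $a=1$, equality in case (3) holds for smooth complete intersections of type $(2,n)$ in $\bbP^{n+2}$, by \cite{IM14}.
\end{example}

We do not complete the classification of Fano manifolds with $\varepsilon(X,-K_X;1)\leq 1$. Our method needs $n+1$ algebraically independent sections, so it says nothing about the inequality $\varepsilon(X,-K_X;1)\geq 1$ when the anticanonical map is not generically finite. We also leave open the following problem.

\begin{question}
Is Corollary \ref{Nef} true without any assumption on $K_X$?
\end{question}

\section{Osculating lines and hypertangent divisors}

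In this section $X$ is an $n$-dimensional projective manifold and $L$ is a nef line bundle. We fix sections $s_0,\dots,s_n\in H^0(X,L)$ defining a dominant rational map $f\colon X\dashrightarrow\bbP^n$, an integer $a\geq 1$, and a section $y\in H^0(X,aL)$. From now on we write
\[d=n+a.\]

\subsection{Taylor forms}

Let $U\subset X$ be a dense open set on which $s_0\neq 0$ and the functions $z_i=s_i/s_0$ are \'etale coordinates. Let $\partial_1,\dots,\partial_n$ be the dual vector fields. For $x\in U$ and $w\in\bbC^n$, put
\[F_j(x,w)=\frac{1}{j!}\Big((w_1\partial_1+\dots+w_n\partial_n)^j\,\frac{y}{s_0^a}\Big)(x).\]
This is the term of degree $j$ in the Taylor series of $y/s_0^a$ at $x$. It is a regular function on $U\times\bbC^n$. Write $\nabla_x=(\partial_1,\dots,\partial_n)$, and let $\nabla_w$ be the gradient with respect to $w$. The definition and Euler's formula give
\begin{equation}\label{Identities}
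\nabla_xF_j=\nabla_wF_{j+1},\qquad w\cdot\nabla_wF_j=jF_j.
\end{equation}
For $j\geq a$, consider the subscheme
\[Z_j(x)=\{F_{a+1}(x,\cdot)=\dots=F_j(x,\cdot)=0\}\subset\bbP^{n-1}.\]
Thus $Z_a(x)=\bbP^{n-1}$. Let $Z_\infty(x)$ be the intersection of all the $Z_j(x)$.

\begin{prop}\label{Gradients}
Let $x\in U$ be general and let $a<j\leq d$. At every point $[w]\in Z_j(x)\setminus Z_\infty(x)$, the vectors $\nabla_wF_{a+1},\dots,\nabla_wF_j$ are linearly independent. In particular, $Z_d(x)=Z_\infty(x)$ as sets.
\end{prop}

\begin{proof}
Consider the closed subset of $U\times(\bbC^n\setminus\{0\})$ on which $F_{a+1},\dots,F_j$ vanish and their $w$-gradients are dependent. Let $W$ be an irreducible component which dominates $U$. It suffices to show that $F_m$ vanishes on $W$ for all $m>a$.

For some $m$ with $a<m\leq j$, the following statement holds.
\begin{itemize}
\item[$(*_m)$] The functions $F_{a+1},\dots,F_m$ vanish on $W$, and at a general point of $W$ there are scalars $\lambda_i$ with $\nabla_wF_m=\sum_{a<i<m}\lambda_i\nabla_wF_i$.
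\end{itemize}
We show that $(*_m)$ implies $(*_{m+1})$ for every $m>a$. Let $(x,w)\in W$ be general. By generic smoothness, each $\xi\in T_xU=\bbC^n$ lifts to a tangent vector $(\xi,\eta)$ of $W$. Differentiating $F_i\vert_W=0$ and using \eqref{Identities}, we get
\[\xi\cdot\nabla_wF_{i+1}+\eta\cdot\nabla_wF_i=0\qquad(a<i\leq m).\]
The relation in $(*_m)$ eliminates $\eta$ from these equations. Since $\xi$ is arbitrary, it follows that
\[\nabla_wF_{m+1}=\sum_{a<i<m}\lambda_i\nabla_wF_{i+1}.\]
Taking the product with $w$ gives
\[(m+1)F_{m+1}(x,w)=\sum_{a<i<m}\lambda_i(i+1)F_{i+1}(x,w)=0.\]
This proves $(*_{m+1})$, and the first assertion follows by induction.

At a point $[w]\in Z_d(x)$, the $n$ vectors $\nabla_wF_{a+1},\dots,\nabla_wF_d$ all annihilate $w$, so they are dependent. Hence $[w]\in Z_\infty(x)$.
\end{proof}

\subsection{Hypertangent divisors}

For $x\in U$, let $\pi\colon\widetilde X\to X$ be the blow-up at $x$. We identify the exceptional divisor $E$ with $\bbP^{n-1}$ by means of the coordinates $z_i$, and we write $L$ also for $\pi^*L$. Put $t_i=s_i-z_i(x)s_0$ and $t=(t_1,\dots,t_n)$. For $j\geq a$, define
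\[\sigma_j=s_0^{j-a}y-\sum_{k=0}^js_0^{j-k}F_k(x,t)\in H^0(X,jL).\]
These sections depend algebraically on the parameter $x$.

\begin{lemma}\label{Sections}
The sections $\sigma_j$ have the following properties.
\begin{enumerate}
\item $\sigma_j$ vanishes to order at least $j+1$ at $x$. The induced section $\widetilde\sigma_j$ of $jL-(j+1)E$ restricts to $F_{j+1}(x,\cdot)$ on $E$.
\item $\sigma_{j}=s_0\sigma_{j-1}-F_j(x,t)$ for $j>a$.
\item The derivative with respect to the parameter is $\nabla_x\sigma_j=-(\nabla_wF_{j+1})(x,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taylor's formula gives (1), and (2) is immediate. The derivative of $t_i$ with respect to the $l$-th coordinate of $x$ is $-\delta_{il}s_0$. By \eqref{Identities} we therefore have
\[\nabla_x\sigma_j=-\sum_{k=0}^js_0^{j-k}(\nabla_wF_{k+1})(x,t)+\sum_{k=1}^js_0^{j-k+1}(\nabla_wF_k)(x,t).\]
The sum telescopes, which proves (3).
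\end{proof}

Let $T_j\subset\widetilde X$ be the zero scheme of $\widetilde\sigma_a,\dots,\widetilde\sigma_j$, and put $T_{a-1}=\widetilde X$. By Lemma \ref{Sections}(1), we have an equality of schemes
\begin{equation}\label{Trace}
T_j\cap E=Z_{j+1}(x).
\end{equation}
Let $C$ be an irreducible curve through $x$, with strict transform $\widetilde C$. If $\sigma_i$ does not vanish identically on $C$, then $iL\cdot C\geq(i+1)\mult_xC$. Since $(i+1)/i$ decreases with $i$, we obtain for $j\geq a$
\begin{equation}\label{Containment}
\frac{L\cdot C}{\mult_xC}<\frac{j+1}{j}\quad\Longrightarrow\quad\widetilde C\subset T_j.
\end{equation}

This already gives a lower bound, for which $\vert L\vert$ may have base points.

\begin{prop}\label{LowerBound}
Suppose that $\vert L\vert$ defines a generically finite rational map, and that $\vert aL\vert$ is base point free and birational onto its image. If $(X,L)$ is not covered by lines, then $\varepsilon(X,L;x)\geq d/(d-1)$ for general $x$.
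\end{prop}

\begin{proof}
Let $\psi$ be the morphism defined by $\vert aL\vert$. Shrink $U$ so that $\psi$ is an isomorphism over the open set $\psi(U)$. Carry out the construction above for each member $y_\alpha$ of a basis of $H^0(X,aL)$, and denote the resulting schemes by $Z^\alpha_j(x)$.

Suppose that $[w]$ lies in $Z_\infty^\alpha(x)$ for every $\alpha$. Along the analytic arc $\tau\mapsto z(x)+\tau w$ through $x$, all the functions $y_\alpha/s_0^a$ are polynomials in $\tau$ of degree at most $a$. Thus $\psi$ maps the arc into a rational curve of degree at most $a$. This curve lies in $\psi(X)$, and its strict transform is a line through $x$. The set of $x\in U$ for which such a $[w]$ exists is closed, and it is not all of $U$ by assumption. By Proposition \ref{Gradients}, the intersection $\bigcap_\alpha Z^\alpha_d(x)$ is therefore empty for general $x$.

If a curve $C$ through $x$ had $L\cdot C/\mult_xC<d/(d-1)$, then by \eqref{Containment} and \eqref{Trace} this intersection would contain the nonempty set $\widetilde C\cap E$.
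\end{proof}

\subsection{A Bertini theorem}

We now make the following assumption.
\begin{itemize}
\item[$(\dagger)$] The sections $s_0,\dots,s_n$ have no common zero, the morphism
\[\varphi=(s_0:\dots:s_n:y)\colon X\longrightarrow\bbP(1^{n+1},a)\]
is birational onto its image $Y$, and $(X,L)$ is not covered by lines.
\end{itemize}
Then $Y$ is a hypersurface of degree $aL^n$. It lies in the complement of $(0:\dots:0:1)$, which is smooth. We shrink $U$ so that $\varphi$ is an isomorphism over the open set $\varphi(U)$.

If $[w]\in Z_\infty(x)$, then $Y$ contains the curve
\[\tau\longmapsto\Big(1:z(x)+\tau w:\sum_{k\leq a}F_k(x,w)\tau^k\Big),\]
whose strict transform is a line through $x$. As before, it follows that $Z_\infty(x)$ is empty for general $x$. By Proposition \ref{Gradients}, $Z_d(x)$ is then empty, and for $a\leq j\leq d-1$ the scheme $Z_j(x)$ is a smooth complete intersection of dimension $d-1-j$. It is connected if $j\leq d-2$.

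\begin{prop}\label{Bertini}
Assume $(\dagger)$, let $x$ be general, and let $a\leq j\leq d-2$.
\begin{enumerate}
\item The sections of $L-E$ induced by $t_1,\dots,t_n$ define a morphism $T_j\to\bbP^{n-1}$ with image in $Z_j(x)$.
\item $T_j$ is smooth of pure dimension $d-1-j$ and transversal to $E$.
\item Every component of $T_j$ meets $E$. If $j\leq d-3$, then $T_j$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On $E$ these sections are the homogeneous coordinates, so there the claim follows from \eqref{Trace}. Suppose that $t_1,\dots,t_n$ and $\sigma_a$ all vanish at a point $q\in X$. Then $s_0(q)\neq 0$, because the $s_i$ have no common zero, and $\varphi(q)=\varphi(x)$. Hence $q=x$. So $t$ does not vanish at any point of $T_j\setminus E$, and $[t]\in Z_j(x)$ at such a point by Lemma \ref{Sections}(2).

(2) Along $E$, the restrictions to $E$ of the $j-a+1$ equations of $T_j$ already have independent differentials, by Proposition \ref{Gradients}. It remains to treat the points outside $E$.

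Let $\mathcal T$ be the subscheme of $\{(x,q)\in U\times X: q\neq x\}$ defined by $\sigma_a=\dots=\sigma_j=0$. Here $U$ has been shrunk so that Proposition \ref{Gradients} applies, and $Z_\infty$ is empty, at all of its points. Let $(x,q)\in\mathcal T$, trivialize $L$ near $q$, and put $w=t(q)$. By (1), we have $w\neq 0$ and $[w]\in Z_j(x)$. By Lemma \ref{Sections}(3), the $x$-gradients of the equations of $\mathcal T$ are, up to sign,
\[\nabla_wF_{a+1}(x,w),\ \dots,\ \nabla_wF_{j+1}(x,w).\]
If $F_{j+1}(x,w)=0$, these vectors are independent by Proposition \ref{Gradients}. If $F_{j+1}(x,w)\neq 0$, then all but the last are independent and annihilate $w$, whereas the last does not annihilate $w$. So they are independent in both cases. Thus $\mathcal T$ is smooth of pure codimension $j-a+1$. By generic smoothness the same holds for its fibre over a general point of $U$, which is $T_j\setminus E$.

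(3) By induction on $j$, we may assume that $T_{j-1}$ is smooth and irreducible. Its dimension is $d-j\geq 2$. The restriction of $L$ to $T_{j-1}$ is nef. It is also big, because $T_{j-1}$ meets $E$ without being contained in it and $f$ is \'etale near $x$. By Kawamata--Viehweg vanishing, the divisor
\[T_j+(j+1)E\vert_{T_{j-1}}\in\big\vert jL\vert_{T_{j-1}}\big\vert\]
is connected. The components of the smooth scheme $T_j$ are pairwise disjoint, so each of them meets $E$. If $j\leq d-3$, then $T_j\cap E=Z_{j+1}(x)$ is connected, and hence $T_j$ has only one component.
\end{proof}

\section{Weighted hypersurfaces and small Seshadri constants}

\subsection{The hypertangent curve}

We keep the assumption $(\dagger)$ and fix a general point $x$. Note that $d\geq 3$. Put
\[S=T_{d-3},\qquad T=T_{d-2},\qquad\Gamma=Z_{d-2}(x)=S\cap E,\qquad P=L-E.\]
By Proposition \ref{Bertini}, $S$ is a smooth irreducible surface (equal to $\widetilde X$ if $n=2$), and $T\subset S$ is a smooth, possibly disconnected, curve. The curve $\Gamma\subset\bbP^{n-1}$ is smooth and irreducible, of degree $\gamma=\prod_{j=a+1}^{d-2}j$. On $S$ we have
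\begin{equation}\label{Numbers}
T\sim(d-2)P\vert_S-\Gamma,\quad \Gamma^2=-\gamma,\quad\Gamma\cdot T=(d-1)\gamma,\quad L\cdot T=a\gamma L^n.
\end{equation}
The last two equalities follow from \eqref{Trace} and from $L\cdot T=L^n\prod_{j=a}^{d-2}j$.

Let $p\colon T\to\Gamma$ be the morphism of Proposition \ref{Bertini}(1). For a component $C$ of $T$, we have $P\cdot C=\nu(C)\gamma$, where $\nu(C)\geq 0$ is the degree of $p\vert_C$. The curve $C$ meets $E$, and $\widetilde\sigma_{d-1}$ does not vanish at the points of $C\cap E$, because $Z_d(x)$ is empty. This is a section of $(d-1)P-E$, so $(d-1)P\cdot C\geq E\cdot C>0$. Therefore
\begin{equation}\label{Degree}
\nu(C)\geq 1.
\end{equation}

\begin{lemma}\label{Hodge}
Let $C$ be a component of $T$ with $(d-2)L\cdot C<(d-1)E\cdot C$. Then $C=T$, the morphism $p$ is an isomorphism, and $aL^n=d$.
\end{lemma}

\begin{proof}
The curve $C'=T-C$ is disjoint from $C$. Hence the hypothesis reads
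\[C^2=T\cdot C=(d-2)\nu(C)\gamma-\Gamma\cdot C<0.\]
Since $\Gamma\cdot C\leq(d-1)\gamma\leq 2(d-2)\gamma$, this forces $\nu(C)=1$. So there is a number $v$ with $0<v\leq 1$ such that
\[C^2=-v\gamma,\qquad\Gamma\cdot C=(d-2+v)\gamma,\qquad\Gamma\cdot C'=(1-v)\gamma.\]

Suppose that $C'\neq 0$. Then $P\cdot C'\geq\gamma$ by \eqref{Degree}, and thus
\[C'^2=T\cdot C'=(d-2)P\cdot C'-\Gamma\cdot C'\geq v\gamma.\]
The class $G=C+v\Gamma$ satisfies
\[G^2=v(2d-5+v)\gamma>v\gamma,\qquad 0\leq G\cdot C'=v(1-v)\gamma<v\gamma.\]
Hence $G^2>0$ and $(G\cdot C')^2<G^2\,C'^2$, contrary to the Hodge index theorem.

It follows that $C=T$. Then $p$ is a morphism of degree one between smooth irreducible curves, so it is an isomorphism. Finally, by \eqref{Numbers},
\[a\gamma L^n=L\cdot T=P\cdot T+\Gamma\cdot T=d\gamma.\qedhere\]
\end{proof}

\begin{lemma}\label{Normal}
If $p\colon T\to\Gamma$ is an isomorphism, then $Y$ is normal.
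\end{lemma}

\begin{proof}
The sections $\sigma_j$ are weighted forms in $s_0,\dots,s_n,y$. Let $T_Y\subset Y$ be the subscheme defined by $\sigma_a,\dots,\sigma_{d-2}$. Its support is the irreducible curve $\varphi(\pi(T))$. So $T_Y$ is a local complete intersection, and in particular it is Cohen--Macaulay. Over $\varphi(U\setminus\{x\})$ it is isomorphic to an open subset of $T$. Being generically reduced and Cohen--Macaulay, it is reduced.

The forms $t_i$ define a morphism $p'\colon T_Y\setminus\{\varphi(x)\}\to\Gamma$. The surjective morphism $T\setminus E\to T_Y\setminus\{\varphi(x)\}$ has the left inverse $p^{-1}\circ p'$, so it is an isomorphism. Thus $T_Y$ is smooth away from $\varphi(x)$. As it is cut out in $Y$ by $n-1$ equations, $Y$ is smooth at these points. By the choice of $U$, the variety $Y$ is also smooth at $\varphi(x)$.

Every subvariety of $Y$ of dimension $n-1$ meets $T_Y$, because $T_Y$ is an intersection of $n-1$ ample divisors. Hence the hypersurface $Y$ is smooth in codimension one, and it is normal by Serre's criterion.
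\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
General sections $s_0,\dots,s_n$ of $L$ have no common zero and define a generically finite morphism $f\colon X\to\bbP^n$. Since $\vert aL\vert$ is birational, for general $y\in H^0(X,aL)$ the function $y/s_0^a$ separates the points of a general fibre of $f$. So $\varphi=(s_0:\dots:s_n:y)$ is birational onto its image $Y$. Pulling these sections back to a resolution changes neither $Y$, nor the Seshadri constant at a general point, nor the existence of a line through that point. We may therefore work on a resolution of $X$.

For general $x$, the sections $t_i$ vanish at $x$ and generate its maximal ideal, so $\varepsilon(X,L;x)\geq 1$. If $(X,L)$ is covered by lines, we are in case (1). Otherwise $(\dagger)$ holds, and $\varepsilon(X,L;x)\geq d/(d-1)$ by Proposition \ref{LowerBound}.

Suppose that $aL^n\neq d$. If an irreducible curve through $x$ had ratio of degree to multiplicity less than $(d-1)/(d-2)$, then by \eqref{Containment} its strict transform would be a component of $T$. Lemma \ref{Hodge} excludes this, so we are in case (3).

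Suppose that $aL^n=d$. By \eqref{Numbers}, we have $L\cdot T/E\cdot T=d/(d-1)$. Every component of $T$ meets $E$, so some component $C$ satisfies
\[\frac{L\cdot C}{E\cdot C}\leq\frac{d}{d-1}<\frac{d-1}{d-2}.\]
Hence $\varepsilon(X,L;x)=d/(d-1)$, and $Y$ is normal by Lemmas \ref{Hodge} and \ref{Normal}. If $L$ is ample on the original variety $X$, then $\varphi$ is finite and birational onto a normal variety, so it is an isomorphism. This is case (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Embedded}]
Apply Theorem \ref{Main} with $L=\cO_X(1)$ and $a=1$. Case (2) occurs exactly when $\deg X=n+1$. In that case $h^0(X,L)=h^0(Y,\cO_Y(1))=n+2$, so $N=n+1$.
\end{proof}

\section{Fano manifolds}

A rational curve through a very general point of a projective manifold is free \cite[II.3.11]{Kol96}, so its anticanonical degree is at least two. Consequently, for a Fano manifold $X$, the pair $(X,-K_X)$ is never covered by lines.

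\subsection{Base point free systems}

To apply Theorem \ref{Main}, we need to know which multiples of $-K_X$ are birational.

\begin{lemma}\label{Multiples}
Let $X$ be an $n$-dimensional Fano manifold such that $L=-K_X$ is base point free. For $m\geq 1$, let $\delta_m$ be the degree of the morphism defined by $\vert mL\vert$ onto its image. Then $L^n\geq 2$, $\delta_n=1$ and $\delta_{\lfloor n/2\rfloor}\leq 2$. If $L^n\geq 3$, then $\delta_{n-1}=1$.
\end{lemma}

\begin{proof}
Let $f\colon X\to\bbP^n$ be the finite morphism defined by $n+1$ general sections of $L$. Then $\cE=f_*\cO_X$ is a vector bundle of rank $L^n$. By Kodaira vanishing, $H^i(\bbP^n,\cE(j))=H^i(X,jL)=0$ for $0<i<n$ and all integers $j$. Horrocks' splitting criterion gives $\cE\simeq\bigoplus\cO(-a_i)$. Since $h^0(\cE)=1$ and $h^0(\cE(-1))=0$, all the $a_i$ are nonnegative and exactly one of them is zero. By duality,
\[\cE^\vee\simeq f_*\cO_X(K_X+(n+1)L)\simeq\cE(n).\]
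So the multiset of the $a_i$ is invariant under $k\mapsto n-k$. In particular $L^n\geq 2$.

Let $N_m$ be the number of indices with $a_i\leq m$. The function field of the image of $X$ under $\vert mL\vert$ contains $\bbC(\bbP^n)$ and has dimension at least $N_m$ over it. Hence $\delta_m\leq L^n/N_m$. By the symmetry, $N_n=L^n$, $N_{n-1}=L^n-1$ and $N_{\lfloor n/2\rfloor}\geq L^n/2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fano}]
Put $L=-K_X$.

(1) If $L^n=2$, apply Theorem \ref{Main} with $a=n$. We are in case (2), so $\varepsilon=2n/(2n-1)$ and $X$ is a hypersurface of degree $2n$ in $\bbP(1^{n+1},n)$ which avoids the vertex. In other words, $X$ is a double cover of $\bbP^n$ branched in degree $2n$. Conversely, such a double cover has $L^n=2$. If $L^n\geq 3$, we may take $a=n-1$ by Lemma \ref{Multiples}. Since $n-1$ does not divide $2n-1$ for $n\geq 3$, we are in case (3), and $\varepsilon\geq(2n-2)/(2n-3)$.

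(2) This is Theorem \ref{Main} with $a=1$.

(3) We have $\delta_m\leq 2$ by Lemma \ref{Multiples}. If $\delta_m=1$, then Theorem \ref{Main} with $a=m$ gives $\varepsilon\geq(n+m)/(n+m-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Nef}]
Let $f\colon X\to\bbP^n$ be the generically finite morphism defined by $n+1$ general sections of $L$. For $j\geq 1$, the divisor $jL-K_X$ is nef and big. By Kawamata--Viehweg vanishing, $R^if_*\cO_X=0$ and $H^i(X,jL)=0$ for $i>0$. Hence $(f_*\cO_X)(n+1)$ is $0$-regular in the sense of Castelnuovo and Mumford, and so it is globally generated. Thus $\vert(n+1)L\vert$ separates the points of a general fibre of $f$. It also separates distinct fibres, so it is birational.

Apply Theorem \ref{Main} with $a=n+1$. Case (2) cannot occur, because $n+1$ does not divide $2n+1$, and case (3) is the asserted inequality.
\end{proof}

\subsection{Systems with base points}

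The next lemma extends \cite[Lemma 2.2]{Cha10}, which treats very ample bundles.

\begin{lemma}\label{One}
Let $L$ be an ample line bundle on a projective manifold $X$ such that $\vert L\vert$ defines a generically finite rational map. For general $x\in X$ we have $\varepsilon(X,L;x)\geq 1$, and equality implies that $x$ lies on a line.
\end{lemma}

\begin{proof}
Choose $f$ and $U$ as in Section 2, and let $x\in U$. The sections of $P=L-E$ induced by the $t_i$ have no common zero on $E$. Hence $P$ is nef, that is, $\varepsilon(X,L;x)\geq 1$.

Suppose that equality holds, so that $P$ is not ample. By the Nakai--Moishezon criterion, there is a subvariety $V\subset\widetilde X$ of dimension $k\geq 1$ with $P^k\cdot V=0$. Choose $k$ minimal. Since $L$ and $P\vert_E$ are ample, $V$ meets $E$ and is not contained in it. Some $t_i$ thus restricts to a nonzero section of $P\vert_V$. If $k\geq 2$, this section has a zero, because $P$ is ample on the positive-dimensional set $V\cap E$. As $P$ is nef, each component $V'$ of its zero locus satisfies $P^{k-1}\cdot V'=0$, contrary to minimality.

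So $V$ is the strict transform of a curve $C$ with $L\cdot C=\mult_xC=m$. Let $C'$ be the closure of $f(C)$, and let $e$ be the degree of $C\dashrightarrow C'$. Since $f$ is a local analytic isomorphism at $x$, we have
\[m=L\cdot C\geq e\deg C'\geq e\mult_{f(x)}C'\geq em.\]
Hence $e=1$ and $\deg C'=\mult_{f(x)}C'=m$. It follows that $C'$ is a line in $\bbP^n$, that $m=1$, and that $C$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BasePoints}]
The first assertion follows from Lemma \ref{One}. For the second, by Proposition \ref{LowerBound} it suffices to show that $\vert-nK_X\vert$ is birational.

Choose $n+1$ anticanonical sections defining a dominant map to $\bbP^n$, and resolve it to a morphism $f\colon X'\to\bbP^n$ from a projective manifold. By the Grauert--Riemenschneider and Kawamata--Viehweg theorems, $(f_*\omega_{X'})(n+1)$ is $0$-regular, and hence globally generated. Its sections therefore separate the points of a general fibre of $f$. They form a subspace of
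\[H^0(X,K_X-(n+1)K_X)=H^0(X,-nK_X).\]
This space also contains the forms of degree $n$ in the chosen sections, which separate the fibres. So $\vert-nK_X\vert$ is birational.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Threefolds}]
If $\vert-K_X\vert$ is base point free, then $\varepsilon(X,-K_X;1)\geq 6/5$ by Theorem \ref{Fano}. If it is not, then $\rho(X)\geq 2$ and $\varepsilon(X,-K_X;1)=1$ by \cite[Theorem 3.9 and Corollary 3.10]{Liu18}.

Now let $\rho(X)=1$, so that $\vert-K_X\vert$ is base point free. If $(-K_X)^3=2$, then $X$ is a sextic double solid, and Theorem \ref{Fano}(1) gives the value $6/5$. If $(-K_X)^3=4$, the same theorem gives $\varepsilon(X,-K_X;1)\geq 4/3$. Such an $X$ is a complete intersection of type $(2,4)$ in $\bbP(1^5,2)$ (see \cite[\S 4.1]{IP99}), so it is a specialization of smooth quartic threefolds. These have the value $4/3$ by Theorem \ref{Fano}(2). The reverse inequality follows, since Seshadri constants can only decrease under specialization \cite[Example 5.1.11]{Laz04}.
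\end{proof}

\end{document}
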